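# No Speed–Robustness Trade-Off on Quadratics: Exact Limits of First-Order Methods with Additive Gradient Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how fast and how insensitive to additive gradient noise a first-order method can be when nothing is assumed about its form. For strongly convex quadratics, we determine the minimax mean squared error exactly, for every number of queries, condition number, initial distance and noise level. The minimum is over all methods, including nonlinear and randomized ones. The formula shows that speed costs nothing in robustness: one method with three vectors of memory has both the optimal contraction of Chebyshev iteration and the noise sensitivity of a plain average of all its samples. For other error measures, the exact minimax risk is the value of a convex program. For smooth strongly convex functions, we give a polynomial-size semidefinite program for the exact worst-case error of any linear method. We also show that the lifted matrix inequalities of Van Scoy and Lessard need not converge to the true sensitivity, which answers one of their questions.

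## 1 Introduction

Consider minimizing $f:\mathbb R^d\to\mathbb R$ using noisy gradients
$$g^t=\nabla f(y^t)+w^t,$$
where $w^t$ has mean zero and variance at most $\sigma^2$. Fix $0<m<L$ and let $\kappa=L/m$. We work with two classes of functions.

- **Strongly convex quadratics ($Q_{m,L}$):** $f(y)=\frac12\langle y-x^\star,Q(y-x^\star)\rangle+f^\star$, where $Q$ is symmetric with spectrum in $[m,L]$.
- **Smooth strongly convex functions ($F_{m,L}$):** $f$ is $m$-strongly convex and $\nabla f$ is $L$-Lipschitz.

For momentum methods with constant coefficients, fast convergence and low sensitivity to noise are in conflict. Van Scoy and Lessard [1] mapped this conflict on both classes. On quadratics they proposed the Robust Heavy Ball method (RHB), which numerically traces the Pareto front of a three-parameter family. For that family, Mohammadi, Razaviyayn and Jovanović [2] proved an "uncertainty principle": a lower bound on the product of settling time and noise amplification. Neither work decides whether the conflict belongs to the problem or to the family of methods.

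We decide this for quadratics. Define $\omega>0$ and the Chebyshev factor $\rho_N$ by
$$\cosh\omega=\frac{\kappa+1}{\kappa-1},\qquad \rho_N=\frac1{\cosh N\omega}.$$
Starting within distance $R$ of the minimizer, the best worst-case mean squared error attainable with $N$ queries is exactly
$$\min_{\rho_N\le\rho\le1}\Big\{\rho^2R^2+(1-\rho)^2\frac{\sigma^2}{m^2N}\Big\}.\tag{1}$$
The smoothness constant $L$ enters only through the constraint $\rho\ge\rho_N$, which is already present without noise. The noise term is that of averaging $N$ samples when the Hessian is known to be $mI$.

### 1.1 Main contributions

1. We express the minimax risk on $Q_{m,L}$, over all methods, as a convex program (Theorem 3.1). This covers distance, function value and gradient norm.
2. For distance, we solve the program in closed form (Theorem 3.3) and obtain the entire Pareto set (Corollary 3.4). The optimum is attained by a new explicit method, the Balanced Chebyshev Method.
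3. On $F_{m,L}$, we compute the exact finite-horizon risk of any linear method by a polynomial-size semidefinite program (Theorem 4.1). We also answer the tightness question of [1] negatively for the sensitivity (Proposition 4.2).

We do not determine the minimax risk on $F_{m,L}$. Our results for that class concern analysis only.

**Paper organization.** Section 2 fixes the model. Sections 3 and 4 treat the two function classes, and Section 5 concludes. The longer proofs are in Appendix A.

### 1.2 Literature review

**Complexity bounds.** Without noise, Nemirovski [3] established the exact optimality of Chebyshev methods among deterministic methods on quadratics. Drori and Taylor [4, 5] found the exact complexity on $F_{m,L}$; see also [6]. With noise, multistage methods [7, 8] have optimal complexity up to constant factors. One of those factors multiplies the exponent of the contraction, so these results do not locate the Pareto front.

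**Stochastic approximation.** Polyak–Ruppert averaging attains the optimal asymptotic covariance [9]. Two works are closest to our design. Dieuleveut, Flammarion and Bach [10] combine acceleration with averaging to obtain optimal orders of bias and variance for least squares. Arnold et al. [11] use the linearity of a quadratic's gradient to reuse old samples, obtaining linearly decaying bias and $O(1/N)$ variance. To our knowledge, no exact minimax formula was previously known for noisy quadratic minimization with $m<L$.

**Computer-aided analysis.** Performance estimation [12] is exact for deterministic methods because of the interpolation theorem of [13]. The stochastic analyses in [1, 14] impose interpolation along one sample path and give upper bounds. Rubbens, Colla and Hendrickx [15] obtain tight stochastic bounds from programs whose size is exponential in the horizon.

### 1.3 Methodology

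Chebyshev iteration mostly forgets its early samples. Our method keeps them in a reservoir and releases them into Clenshaw's recurrence [16] on a schedule that gives every sample the same final weight at curvature $m$.

The lower bound adapts the reduction of adaptive algorithms to block Krylov methods by Chewi et al. [17], with one Krylov sequence for each noise vector. A related reduction for statistical estimation appears in [18].

On $F_{m,L}$, we impose interpolation between two runs that share their noise up to some time and are conditionally independent afterwards.

## 2 Problem setting and assumptions

A *method* makes $N\ge1$ queries $y^0,\dots,y^{N-1}$ and returns a point $\hat x$. Each query, and the output, may be any measurable function of the earlier responses and a random seed. The method knows $m$, $L$, $N$ and a starting point $x^0$. Unless stated otherwise, we translate so that $x^0=0$.

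**Assumption 1 (noise).** Let $\mathcal F_t$ be generated by the seed and $w^0,\dots,w^{t-1}$. Then $\mathbb E[w^t\mid\mathcal F_t]=0$ and $\mathbb E[\|w^t\|^2\mid\mathcal F_t]\le\sigma^2$.

This includes the independent noise of [1]. The lower bounds in Section 3 use only independent Gaussian noise, so that section holds unchanged in the model of [1].

### 2.1 Performance evaluation

**Minimax risk.** For $R,\sigma>0$ and a continuous weight $\phi:[m,L]\to(0,\infty)$, define
$$\mathrm{RISK}^\phi_N(R,\sigma)=\sup_d\ \inf_{\text{methods}}\ \sup_{f,\,w}\ \mathbb E\,\langle\hat x-x^\star,\phi(Q)(\hat x-x^\star)\rangle .$$
The inner supremum is over $f\in Q_{m,L}$ with $\|x^\star\|\le R$ and over noise satisfying Assumption 1. The method may know $d$, $R$ and $\sigma$. The weights $\phi(q)=1$, $q/2$ and $q^2$ give squared distance, function gap and squared gradient norm. We omit the superscript when $\phi=1$.

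**Contraction and sensitivity.** Call a pair $(\rho,\gamma)$ of nonnegative numbers *achievable* if, in every dimension, some method satisfies
$$\mathbb E\|\hat x-x^\star\|^2\le\rho^2\|x^0-x^\star\|^2+\gamma^2\sigma^2$$
for all $f\in Q_{m,L}$, all $\sigma$ and all admissible noise.

These are finite-horizon counterparts of the rate and sensitivity in [1]. There the coefficients are constant and the error is measured at the query points. Here the coefficients may vary and the error is measured at the output.

## 3 Strongly convex quadratic functions

### 3.1 Performance bounds for $Q_{m,L}$

**Theorem 3.1 (all methods).** The risk $\mathrm{RISK}^\phi_N(R,\sigma)$ equals
$$\inf_{p_0,\dots,p_{N-1}}\Big\{R^2\max_{q\in[m,L]}\phi(q)\Big(1-q\sum_tp_t(q)\Big)^2+\sigma^2\sum_t\max_{q\in[m,L]}\phi(q)\,p_t(q)^2\Big\},\tag{2}$$
where $p_t$ ranges over real polynomials of degree at most $N-1-t$. Deterministic linear methods come arbitrarily close to this value. The lower bound remains valid if the method also receives the exact values $f(y^t)$.

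*Proof.* See Appendix A.1. ∎

Problem (2) is convex in its $N(N+1)/2$ coefficients. The polynomial $p_t$ describes how the $t$-th sample reaches the output. Only the sum of these polynomials affects the noise-free behavior, which leaves room to redistribute the noise.

### 3.2 Algorithm design for $Q_{m,L}$

Put $\epsilon_t=2$ for $t<N-1$ and $\epsilon_{N-1}=1$. For $0\le t<N$, define
$$c_t=\frac{N\,\epsilon_t\sinh((t+1)\omega)}{\sum_{s=0}^{N-1}\epsilon_s\sinh((s+1)\omega)},\qquad n_t=t+1-\sum_{s<t}c_s,\qquad\theta_t=\frac{c_t}{n_t}.$$
The *Balanced Chebyshev Method* (BCM) starts from $a^{-1}=z^{-1}=z^0=0$ and $\theta_{-1}=1$. For $t=0,\dots,N-1$, it computes
$$\begin{aligned}
y^t&=\frac2{\kappa-1}\Big(\frac{\epsilon_t}{\theta_t}z^t-\frac{2(1-\theta_{t-1})}{\theta_{t-1}}z^{t-1}\Big),\\
a^t&=(1-\theta_{t-1})\,a^{t-1}+y^t-\frac1m g^t,\\
z^{t+1}&=2z^t-z^{t-1}+\theta_t a^t .
\end{aligned}\tag{3}$$
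Given a parameter $\rho\in[\rho_N,1]$, it returns
$$\hat x=\frac{1-\rho}N\,(z^N-z^{N-1}).$$

The vector $a^t$ is the reservoir. It holds a total sample weight $n_t$, of which the fraction $\theta_t$ is released at step $t$. The queries do not depend on $\rho$, $R$ or $\sigma$.

**Theorem 3.2 (Balanced Chebyshev Method).** For every $f\in Q_{m,L}$, under Assumption 1, BCM satisfies
$$\mathbb E\|\hat x-x^\star\|^2\le\rho^2\|x^0-x^\star\|^2+(1-\rho)^2\frac{\sigma^2}{m^2N}.$$
With $\rho=\rho_N$ and no noise, its output is the $N$-th Chebyshev iterate.

*Proof.* See Appendix A.2. ∎

We can now state the main result.

**Theorem 3.3 (exact minimax risk).** For all $N\ge1$, $0<m<L$ and $R,\sigma>0$,
$$\mathrm{RISK}_N(R,\sigma)=\rho^2R^2+(1-\rho)^2\frac{\sigma^2}{m^2N},\qquad\text{where}\quad\rho=\max\Big\{\rho_N,\ \frac{\sigma^2}{\sigma^2+m^2R^2N}\Big\}.$$
BCM with this $\rho$ is minimax optimal.

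*Proof.* The stated $\rho$ is the minimizer in (1), so Theorem 3.2 gives the upper bound.

For the lower bound, take any polynomials in (2) and let $\rho'=\max_{q\in[m,L]}|1-q\sum_tp_t(q)|$. The polynomial inside the absolute value has degree at most $N$ and equals $1$ at $q=0$. Chebyshev's extremal theorem therefore gives $\rho'\ge\rho_N$.

If $\rho'>1$, the objective in (2) exceeds $R^2$, which is at least (1). Otherwise $m\sum_tp_t(m)\ge1-\rho'\ge0$, and the Cauchy–Schwarz inequality gives
$$\sum_tp_t(m)^2\ge\frac{(1-\rho')^2}{m^2N}.$$
So (2) is at least (1), and Theorem 3.1 completes the proof. ∎

**Corollary 3.4 (Pareto set).** A pair $(\rho,\gamma)$ is achievable if and only if
$$\rho\ge\rho_N\qquad\text{and}\qquad\gamma\ge\frac{\max\{1-\rho,0\}}{m\sqrt N}.$$

*Proof.* Sufficiency follows from Theorem 3.2. An achievable pair satisfies $\rho^2R^2+\gamma^2\sigma^2\ge\mathrm{RISK}_N(R,\sigma)$ for all $R,\sigma>0$. Letting $\sigma\to0$ gives $\rho\ge\rho_N$. If $\rho<1$, choose $R,\sigma$ with $\sigma^2/(\sigma^2+m^2R^2N)=\rho$. Theorem 3.3 then gives the bound on $\gamma$. ∎

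Thus the fastest possible contraction is compatible with sensitivity below $1/(m\sqrt N)$. The remaining factor $1-\rho$ is ordinary shrinkage toward $x^0$, and it has nothing to do with conditioning.

BCM also has the asymptotic covariance of Polyak–Ruppert averaging on each individual problem.

**Proposition 3.5 (efficiency).** Fix $f\in Q_{m,L}$ and let the noise be i.i.d. with covariance $\Sigma$. With $\rho=\rho_N$, as $N\to\infty$,
$$N\,\mathbb E\big[(\hat x-x^\star)(\hat x-x^\star)^{\mathsf T}\big]\to Q^{-1}\Sigma Q^{-1}.$$

*Proof.* See Appendix A.3. ∎

### 3.3 Comparison with constant coefficients

RHB with rate $r$ has squared stationary sensitivity $(1-r^4)/(m^2(1+r)^4)$ [1, Theorem 3.4]. To bring this down to $1/(m^2N)$, it needs $1-r\approx4/N$. Then $r^N\approx e^{-4}$, however large $N$ is. At the same sensitivity, BCM contracts by $\rho_N\le2e^{-N\omega}$.

For example, take $m=1$, $L=100$ and $N=100$. The formulas give the following values.

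| Method | Contraction ($r^N$ or $\rho_N$) | Sensitivity |
|---|---|---|
| RHB, fastest tuning | $1.9\times10^{-9}$ | $0.225$ |
| RHB, tuned for robustness | $1.8\times10^{-2}$ | $0.100$ |
| BCM | $3.9\times10^{-9}$ | $0.100$ |

The entries $r^N$ omit RHB's transient factor. This is why the first one lies below the true optimum $\rho_N$.

## 4 Smooth strongly convex functions

### 4.1 Performance bounds for $F_{m,L}$

In this section we translate so that $x^\star=0$ and $f^\star=0$. Consider a linear method
$$y^t=x^0-\sum_{s<t}h_{ts}g^s\qquad(0\le t\le N),$$
with output $y^N$. The three-parameter methods of [1], started at rest, have this form.

For pairs $P=(y,u)$ and $P'=(y',u')$, define the quadratic form
$$\mathcal I(P;P')=\langle u',y-y'\rangle+\frac{\|u-u'\|^2+mL\|y-y'\|^2-2m\langle u-u',y-y'\rangle}{2(L-m)}.$$
The interpolation theorem [13, Theorem 4] states that finitely many triples $(y_i,u_i,f_i)$ are the points, gradients and values of some function in $F_{m,L}$ if and only if
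$$f_i-f_j\ge\mathcal I\big((y_i,u_i);(y_j,u_j)\big)\qquad\text{for all }i,j.\tag{4}$$

Our program has *levels* $\tau=0,\dots,N$. Level $0$ contains a vector $x^0$, and level $\tau\ge1$ contains a vector $w^{\tau-1}$. Level $\tau$ also contains vectors $u^t_\tau$ for $\tau\le t<N$. Put $u^t_\tau=0$ for $t<\tau$, and define
$$y^t_\tau=\mathbf 1_{\tau=0}\,x^0-\sum_{s<t}h_{ts}\big(u^s_\tau+\mathbf 1_{\tau=s+1}\,w^s\big),\qquad P^t_\tau=(y^t_\tau,u^t_\tau).$$
Introduce scalars $F_0,\dots,F_{N-1}$, and put $P^\star_\tau=0$ and $F_\star=0$.

**Theorem 4.1 (exact $F_{m,L}$ analysis).** Consider the supremum of $\mathbb E\|y^N\|^2$ over all dimensions, all $f\in F_{m,L}$, all $\|x^0\|\le R$ and all noise satisfying Assumption 1. It equals the supremum of $\sum_\tau\|y^N_\tau\|^2$ subject to $\|x^0\|\le R$, $\|w^t\|\le\sigma$ for all $t$, and
$$F_t-F_s\ge\sum_{\tau\le j}\mathcal I(P^t_\tau;P^s_\tau)+\sum_{\tau>j}\big[\mathcal I(P^t_\tau;0)+\mathcal I(0;P^s_\tau)\big]\tag{5}$$
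for all $s,t\in\{0,\dots,N-1,\star\}$ and $j\in\{0,\dots,N\}$.

*Proof.* See Appendix A.4. ∎

In terms of the Gram matrices of the levels, this is a semidefinite program. It has $N+1$ blocks of order at most $N+1$, and $O(N^3)$ linear constraints. If the noise is required to be independent across time, its value is still an upper bound.

### 4.2 Comparison with lifted Lyapunov functions

A single-path analysis uses only the case $j=N$ of (5). Van Scoy and Lessard asked whether their linear matrix inequalities (LMIs) always become tight as the lifting dimension $\ell$ tends to infinity. For the sensitivity, they do not.

**Proposition 4.2 (lifting is not exact).** Let $m=1$ and $L=1+\varepsilon$ with $0<\varepsilon\le1/20$. Consider the method with parameters $(\alpha,\beta,\eta)=(1,-\frac34,-\frac34)$ in [1], that is,
$$y^t=\tfrac14x^t+\tfrac34x^{t-1},\qquad x^{t+1}=y^t-g^t.$$
Its squared stationary sensitivity on $F_{m,L}$ is at most $\frac58(1-\varepsilon^2)^{-1}$. For every $\ell$, any bound on that quantity certified by [1, Theorem 4.5] is at least $\frac58+\frac3{80}\varepsilon$, which is strictly larger.

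*Proof.* See Appendix A.5. ∎

The gap in this example is numerically small. However, the LMI's excess over the value $5/8$ at $L=m$ is at least of order $\varepsilon$, while the true excess is $O(\varepsilon^2)$.

## 5 Concluding remarks

On quadratics, with error measured by distance, the conflict between speed and robustness disappears once the coefficients may vary over a known horizon. Formula (1) gives the exact limit for all methods, and three vectors of memory attain it.

BCM relies on the linearity of the gradient. Its query points need not be close to the minimizer, and we claim no guarantee for it on $F_{m,L}$. Finding an exact analogue of (1) for that class remains open. Theorem 4.1 provides an exact way to evaluate linear candidates.

Our lower bound also lets the dimension grow. Bounds that depend on a fixed dimension are a separate question [19].

## Appendix A. Detailed proofs

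For $f\in Q_{m,L}$, write $b^t=Qx^\star-w^t$, so that $g^t=Qy^t-b^t$.

### A.1 Proof of Theorem 3.1 (all methods)

Let $V$ be the value of (2).

**Upper bound.** By continuity, we may assume that $p_t$ has degree exactly $N-1-t$. Then $p_{t+1},\dots,p_{N-1}$ form a basis for the polynomials of degree at most $N-2-t$. Hence there are scalars $h_{st}$ with
$$p_t(q)=p_t(0)-q\sum_{s>t}h_{st}\,p_s(q).$$
Query $y^s=-\sum_{t<s}h_{st}g^t$ and return $\hat x=-\sum_tp_t(0)g^t$. Then
$$\sum_sp_s(Q)b^s=\sum_sp_s(Q)(Qy^s-g^s)=-\sum_t\Big[p_t(Q)+Q\sum_{s>t}h_{st}p_s(Q)\Big]g^t=\hat x.$$
Consequently,
$$\hat x-x^\star=-\Big(I-Q\sum_tp_t(Q)\Big)x^\star-\sum_tp_t(Q)w^t.\tag{6}$$
By Assumption 1, all cross terms in the expected weighted square of (6) vanish. Bounding the remaining terms spectrally gives the objective in (2).

**Lower bound, step 1: a hard spectrum.** For probability measures $\mu,\nu_0,\dots,\nu_{N-1}$ on $[m,L]$, let
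$$\Phi(p)=R^2\int\phi\,\Big(1-q\sum_tp_t\Big)^2d\mu+\sigma^2\sum_t\int\phi\,p_t^2\,d\nu_t.$$
The objective in (2) is the maximum of $\Phi(p)$ over these measures. The function $\Phi$ is convex and continuous in $p$. It is affine and weakly continuous in the measures, which range over a compact convex set. Sion's minimax theorem [20] therefore gives measures for which $\inf_p\Phi(p)=V$.

Each measure enters $\Phi$ through finitely many moments. By Carathéodory's theorem, we may take all of them finitely supported. Choose distinct points $q_1,\dots,q_k\in[m,L]$ that contain all the supports, with $k\ge N+1$. Mix each measure with a fraction $\delta\in(0,1)$ of the uniform measure on these points. All weights are now positive, and
$$\inf_p\Phi(p)\ge(1-\delta)V.$$

**Step 2: a random instance.** Let $d=kn$ with $n$ large, and let $\bar Q=\operatorname{diag}(q_1I_n,\dots,q_kI_n)$. Fix a vector $\bar x$ whose $i$-th block has squared norm $R^2\mu(q_i)$. Let the $\bar w^t$ be independent centered Gaussian vectors, with covariance $\sigma^2\nu_t(q_i)I_n/n$ on block $i$ and independent blocks. Draw an independent Haar orthogonal matrix $O$, and set
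$$Q=O\bar QO^{\mathsf T},\qquad x^\star=O\bar x,\qquad w^t=O\bar w^t,\qquad f^\star=0.$$
For each fixed $O$, this is an admissible instance. It suffices to bound the risk averaged over $O$. Write $\bar b^t=\bar Q\bar x-\bar w^t$.

**Step 3: the points a method can reach.** We claim that, for any method, there are i.i.d. vectors $\zeta^0,\dots,\zeta^N\sim\mathcal N(0,I/d)$, independent of the $\bar w^t$, such that almost surely $O^{\mathsf T}\hat x\in K_N+\mathbb R\zeta^N$. Here
$$K_t=\operatorname{span}\{\bar Q^j\bar b^s:\ s<t,\ j\le t-1-s\}+\operatorname{span}\{\bar Q^j\zeta^s:\ s<t,\ j\le t-s\}.$$

To prove the claim, condition on the seed and on all the $\bar w^t$, and write $y^N=\hat x$. Each query can be simulated in two stages. First reveal $\bar y^t=O^{\mathsf T}y^t$. Then form $\bar g^t=\bar Q\bar y^t-\bar b^t$ and reveal $g^t=O\bar g^t$. The value $f(y^t)$ is a function of $\bar y^t$, so supplying it changes nothing in what follows.

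Let $W_t=\operatorname{span}\{y^s,g^s:s<t\}$ and $\bar W_t=O^{\mathsf T}W_t$. Conditioning a Haar isometry on the image or preimage of one vector leaves a Haar isometry between the orthogonal complements. Each revealed value above is an image or preimage of a vector determined by the earlier ones. By induction, given the past, $O^{\mathsf T}$ is a Haar isometry from $W_t^\perp$ onto $\bar W_t^\perp$.

Draw a fresh vector $\xi^t\sim\mathcal N(0,I/d)$. If $y^t\in W_t$, set $\zeta^t=\xi^t$. Otherwise, let $e$ be the normalized component of $\bar y^t$ in $\bar W_t^\perp$. Given the past, $e$ is uniform on the unit sphere of that subspace. Set
$$\zeta^t=\Pi\xi^t+\|\xi^t-\Pi\xi^t\|\,e,$$
where $\Pi$ is the orthogonal projection onto $\bar W_t$.

In both cases, $\zeta^t$ has conditional law $\mathcal N(0,I/d)$, and $\bar y^t\in\bar W_t+\mathbb R\zeta^t$. This gives the required independence. If $\bar W_t\subseteq K_t$, then both $\bar y^t$ and $\bar g^t$ lie in $K_{t+1}$. Hence $\bar W_t\subseteq K_t$ for all $t$, and the claim follows.

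**Step 4: the limit.** Write $\|v\|_\phi^2=\langle v,\phi(\bar Q)v\rangle$. Let $D_n$ be the squared distance, in this norm, from $\bar x$ to $K_N+\mathbb R\zeta^N$. By step 3, the average risk of every method is at least $\mathbb ED_n$. The law of $D_n$ does not depend on the method.

As $n\to\infty$, the law of large numbers shows that the Gram matrix of $\bar x$ and the spanning vectors converges in probability. For polynomials $p_t$ and $r_t$ of degrees at most $N-1-t$ and $N-t$, the limit is described by
$$\Big\|\bar x-\sum_tp_t(\bar Q)\bar b^t-\sum_tr_t(\bar Q)\zeta^t\Big\|_\phi^2\longrightarrow\Phi(p)+\frac1k\sum_{i,t}\phi(q_i)\,r_t(q_i)^2 .$$
The quadratic part of the right side is positive definite in $(p,r)$, because $k\ge N+1$, $\sigma>0$ and all weights are positive. So the limiting Gram matrix of the spanning vectors is invertible.

Since $D_n$ is a Schur complement of the Gram matrix, it converges in probability to $\inf_p\Phi(p)$. Fatou's lemma gives $\liminf_n\mathbb ED_n\ge(1-\delta)V$. Letting $\delta\to0$ completes the proof. ∎

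### A.2 Proof of Theorem 3.2 (Balanced Chebyshev Method)

Let $\mathsf T_j$ and $\mathsf U_j$ be the Chebyshev polynomials of the first and second kinds, with $\mathsf U_{-1}=0$. Put
$$\chi(q)=\frac{L+m-2q}{L-m},\qquad X=\chi(Q),\qquad\chi_0=\chi(0)=\cosh\omega.$$
The spectrum of $X$ lies in $[-1,1]$.

**Step 1: $0<\theta_t\le1$ and $\theta_{N-1}=1$.** Since $n_t-c_t=t+1-\sum_{s\le t}c_s$, it suffices to show that $\sum_{s\le t}c_s\le t+1$, with equality at $t=N-1$. The equality holds by normalization.

Convexity gives $\sinh(j\omega)\le(j/N)\sinh(N\omega)$ for $j\le N$. So the denominator of $c_t$ is at most $N\sinh(N\omega)$, and therefore $c_{N-1}\ge1$. The remaining numbers $c_0\le\dots\le c_{N-2}$ then have average at most $1$. Because they are nondecreasing, so does each initial segment.

**Step 2: the output.** We have
$$y^t-\frac{g^t}m=\frac{b^t}m-\frac{\kappa-1}2(I-X)y^t.$$
Define $\tilde a^{-1}=0$ and $\tilde a^t=(1-\theta_{t-1})\tilde a^{t-1}+b^t/m$. Substituting the formula for $y^t$ from (3) gives, by induction,
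$$a^t=\tilde a^t-\frac{\epsilon_t}{\theta_t}(I-X)z^t.$$
The last line of (3) therefore becomes Clenshaw's recurrence:
$$z^{t+1}=2Xz^t-z^{t-1}+\theta_t\tilde a^t\qquad(t<N-1),$$
$$z^N-z^{N-1}=Xz^{N-1}-z^{N-2}+\theta_{N-1}\tilde a^{N-1}.$$
Its solution is $z^t=\sum_{s<t}\mathsf U_{t-1-s}(X)\theta_s\tilde a^s$ for $t<N$. Using $x\mathsf U_{j-1}(x)-\mathsf U_{j-2}(x)=\mathsf T_j(x)$, we obtain
$$z^N-z^{N-1}=\sum_s\mathsf T_{N-1-s}(X)\,\theta_s\tilde a^s.$$
Expanding $\tilde a^s$ yields
$$\hat x=\frac{1-\rho}{mN}\sum_t\pi_t(X)b^t,\qquad\pi_t=\sum_{s\ge t}\lambda_{ts}\mathsf T_{N-1-s},\qquad\lambda_{ts}=\theta_s\prod_{i=t}^{s-1}(1-\theta_i).\tag{7}$$

**Step 3: the noise.** By step 1, $\lambda_{ts}\ge0$ and $\sum_{s\ge t}\lambda_{ts}=1$. Thus each $\pi_t$ is a convex combination of Chebyshev polynomials, and $|\pi_t|\le1$ on $[-1,1]$. The noise term in (6) therefore has mean square at most $(1-\rho)^2\sigma^2/(m^2N)$.

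**Step 4: the bias.** The recursion $n_s=1+(1-\theta_{s-1})n_{s-1}$ gives $\sum_{t\le s}\lambda_{ts}=\theta_sn_s=c_s$. Hence $\sum_t\pi_t=\sum_sc_s\mathsf T_{N-1-s}$.

We use the classical identity
$$\sum_{s=0}^{N-1}\epsilon_s\mathsf U_s(\chi_0)\,\mathsf T_{N-1-s}(x)=\frac{\mathsf T_N(\chi_0)-\mathsf T_N(x)}{\chi_0-x}.\tag{8}$$
To check it, write $u_s=\mathsf U_s(\chi_0)$, $\tau_s=\mathsf T_{N-1-s}(x)$ and $J_s=u_{s+1}\tau_s-u_s\tau_{s+1}$. The three-term recurrences give $2(\chi_0-x)u_s\tau_s=J_s-J_{s-1}$ for $s\le N-2$. Now sum over $s$, use $J_{-1}=\mathsf T_N(x)$, and add the last term $(\chi_0-x)u_{N-1}$.

Since $\mathsf U_s(\chi_0)=\sinh((s+1)\omega)/\sinh\omega$, the polynomial $N^{-1}\sum_t\pi_t$ is (8) divided by its value at $x=1$. Using $(\chi_0-\chi(q))/(\chi_0-1)=q/m$, we get
$$\frac q{mN}\sum_t\pi_t(\chi(q))=\frac{1-\rho_N\mathsf T_N(\chi(q))}{1-\rho_N}.\tag{9}$$
Let $\lambda=(1-\rho)/(1-\rho_N)\in[0,1]$. The matrix multiplying $-x^\star$ in (6) is then
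$$(1-\lambda)I+\lambda\rho_N\mathsf T_N(X).$$
Its norm is at most $1-\lambda+\lambda\rho_N=\rho$. For $\rho=\rho_N$, it is the error matrix of Chebyshev iteration. ∎

### A.3 Proof of Proposition 3.5 (efficiency)

By (7), $\pi_t=\theta_t\mathsf T_{N-1-t}+(1-\theta_t)\pi_{t+1}$ for $t<N-1$. Since $n_t\ge1$, on $[-1,1]$ we have
$$|\pi_{t+1}-\pi_t|\le2\theta_t\le2c_t\le4Ne^{-(N-1-t)\omega}.$$
So all but $O(\log N)$ of the $\pi_t$ are uniformly within $O(1/N)$ of $\pi_0$, and the others are bounded by $1$. By (9), $\pi_0(X)\to mQ^{-1}$.

The covariance of $\hat x$ is $(1-\rho_N)^2(mN)^{-2}\sum_t\pi_t(X)\Sigma\pi_t(X)$, and the bias is exponentially small. The result follows. ∎

### A.4 Proof of Theorem 4.1 (exact $F_{m,L}$ analysis)

**Every instance gives a feasible point.** Let $u^t=\nabla f(y^t)$ and $F_t=\mathbb Ef(y^t)$. Define vectors in $L^2$ by $u^t_0=\mathbb Eu^t$ and
$$u^t_\tau=\mathbb E[u^t\mid\mathcal F_\tau]-\mathbb E[u^t\mid\mathcal F_{\tau-1}]\qquad(\tau\ge1).$$
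The noise $w^{\tau-1}$ is itself a martingale increment at level $\tau$. By linearity, $y^t_\tau$ is the level-$\tau$ increment of $y^t$. Different levels are orthogonal, so $\mathbb E\|y^N\|^2=\sum_\tau\|y^N_\tau\|^2$.

Now run the method twice on the same $f$. Let the two noise sequences share $w^0,\dots,w^{j-1}$ and be conditionally independent afterwards. The increments of the two runs agree at levels $\tau\le j$. At levels $\tau>j$, the increments of one run are orthogonal to all increments of the other.

Apply (4) to iterate $t$ of the first run and iterate $s$ of the second, and take expectations. This gives (5).

**Every feasible point is approached by instances.** Realize a feasible point with the vectors of each level in $\mathbb R^{N+1}$. Take an $M$-ary tree of depth $N$, and give each node its own copy of $\mathbb R^{N+1}$, with all copies mutually orthogonal. For each root-to-leaf path $\iota$, place the level-$\tau$ vectors at the node of depth $\tau$ on that path. Summing over levels defines $y^t(\iota)$, $u^t(\iota)$ and $w^t(\iota)$, and these satisfy the method's update.

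If two paths agree exactly up to depth $j$, then (4) between their iterates is precisely (5). So a single $f\in F_{m,L}$ interpolates $(0,0,0)$ and all the triples $(y^t(\iota),u^t(\iota),F_t)$.

It remains to define the noise. Fix $\delta\in(0,1)$ and take $M\ge\delta^{-2}$. At a node of depth $t$, let $w_1,\dots,w_M$ be the copies of $w^t$ at its children.

- With probability $(1-\delta)/M$ each, emit $w_i$ and move to child $i$.
- With probability $\delta$, emit $-\frac{1-\delta}{\delta M}\sum_iw_i$, and emit zero from then on.

This noise has conditional mean zero. Its conditional second moment is at most $\sigma^2\big(1-\delta+1/(\delta M)\big)\le\sigma^2$.

With probability $(1-\delta)^N$, the method follows a path of the tree, and then its squared error equals $\sum_\tau\|y^N_\tau\|^2$. Letting $\delta\to0$ completes the proof. ∎

### A.5 Proof of Proposition 4.2 (lifting is not exact)

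Write $f=\frac12\|\cdot\|^2+h$, where $h$ is convex with $\varepsilon$-Lipschitz gradient and $\nabla h(0)=0$. With $v^t=\nabla h(y^t)$, the method becomes $x^{t+1}=-(v^t+w^t)$. Hence
$$y^{t+1}=-\tfrac14(v^t+w^t)-\tfrac34(v^{t-1}+w^{t-1}).$$

**True sensitivity.** In $\mathbb E\|y^{t+1}\|^2$, the only cross term between noise and gradients that survives is $\frac38\mathbb E\langle v^t,w^{t-1}\rangle$. We have $y^t=\xi-\frac14w^{t-1}$, where $\xi$ is $\mathcal F_{t-1}$-measurable. Monotonicity of $\nabla h$ gives
$$\mathbb E\langle v^t,w^{t-1}\rangle=\mathbb E\langle\nabla h(\xi-\tfrac14w^{t-1})-\nabla h(\xi),\,w^{t-1}\rangle\le0.$$
Since $\|v^t\|\le\varepsilon\|y^t\|$, it follows that
$$\mathbb E\|y^{t+1}\|^2\le\tfrac58\sigma^2+\varepsilon^2\max\{\mathbb E\|y^t\|^2,\ \mathbb E\|y^{t-1}\|^2\}.$$
Therefore $\limsup_t\mathbb E\|y^t\|^2\le\frac58\sigma^2/(1-\varepsilon^2)$.

**Certified sensitivity.** Suppose the LMI in [1, Theorem 4.5] certifies the squared sensitivity $\Gamma$. The proof of that theorem provides a function $V^t$ that is linear in the inner products and function values of the lifted state. Along any sequence satisfying the update and (4), it obeys
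$$V^{t+1}-V^t+\|y^t\|^2\le\Gamma\|w^t\|^2+\langle s^t,w^t\rangle,\tag{10}$$
where $s^t$ is a linear combination of the lifted state and the current gradient.

Let $(e_t)_{t\in\mathbb Z}$ be orthonormal, and set
$$w^t=e_t,\qquad v^t=\varepsilon\big(\tfrac1{10}e_{t-1}-\tfrac15e_{t-2}\big),\qquad h^t=\frac{\|v^t\|^2}{2\varepsilon}.$$
The corresponding gradient and value of $f$ are $y^t+v^t$ and $\frac12\|y^t\|^2+h^t$. The update gives
$$y^t=-\tfrac14e_{t-1}-\big(\tfrac34+\tfrac\varepsilon{40}\big)e_{t-2}-\tfrac\varepsilon{40}e_{t-3}+\tfrac{3\varepsilon}{20}e_{t-4}.$$

Put $p^t=y^t-v^t/\varepsilon$. For these data together with the minimizer, (4) reduces to
$$\langle v^t,p^t\rangle\ge0\qquad\text{and}\qquad\langle v^t,p^t\rangle\ge\langle v^t,p^{t+k}\rangle\quad\text{for all }k.$$
For $k=-1,0,1,2,3$, the values of $400\langle v^t,p^{t+k}\rangle/\varepsilon$ are
$$28,\qquad30+2\varepsilon,\qquad-22+\varepsilon,\qquad-13\varepsilon,\qquad6\varepsilon.$$
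They are zero for all other $k$. So (4) holds.

The Gram matrix and the function values are invariant under time shifts, so $V^{t+1}=V^t$. Also, $s^t$ lies in the span of $\{e_j:j<t\}$, so $\langle s^t,w^t\rangle=0$. Inequality (10) now gives
$$\Gamma\ge\|y^t\|^2\ge\tfrac58+\tfrac3{80}\varepsilon.$$
For $\varepsilon\le1/20$, this exceeds $\frac58(1-\varepsilon^2)^{-1}$. ∎
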